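\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\coop}{\mathrm{coop}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
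\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{The PBW theorem for affine Yangians by a shift of contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Yangian of a simply laced affine Lie algebra is isomorphic to the reduced Drinfeld double of the spherical shuffle algebra, and hence of the Poincar\'e--Birkhoff--Witt (PBW) theorem for this Yangian. A shift of contours shows that every relation of the shuffle algebra becomes, at $\hbar=0$, a relation among the classical Frenkel--Kac vertex operators. No deformed vertex operator, coproduct or bialgebra pairing enters the argument.
\end{abstract}

\maketitle

\section*{Introduction}

The PBW theorem for affine Yangians goes back to Guay \cite{G} in type $A$. For all simply laced affine types it appears in two papers. Yang and Zhao \cite{YZ} deduce it from a stronger statement, which identifies the Yangian with the double of a shuffle algebra. Their approach uses bialgebra pairings and builds on Enriquez \cite{E}. Guay, Regelskis and Wendlandt \cite{GRW} construct a deformed vertex representation of the centrally extended Yangian double, form its tensor powers with the coproduct of \cite{GNW}, and pass to the classical limit through a filtration. The recent treatment of affine super Yangians in \cite{VS} also uses iterated coproducts, together with evaluation maps.

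In this paper we prove the stronger statement without deforming any representation. A relation in the shuffle algebra is an identity between rational functions. We integrate it along vertical lines, move the lines apart, and only then let $\hbar$ tend to zero. The result is a relation among undeformed vertex operators, valid on every tensor power of the Fock space. These tensor powers separate the elements of the classical enveloping algebra, so the shuffle algebra has no unexpected relations.

The idea of detecting the classical limit on tensor powers of a vertex representation is taken from \cite{GRW}, and the faithfulness of such representations is due to Moody, Rao and Yokonuma \cite{MRY}. Contour integrals of shuffle elements are a standard tool \cite{E,Neg}, as is the passage between coinciding and nested contours \cite{BC}. Our limit is a form of the $i\varepsilon$ prescription of field theory. For quivers without potential, a link between shuffle algebras and lattice vertex algebras is found in \cite{DM}. The contribution of this paper is Proposition~\ref{prop:key}, which takes the place of both the deformed representation and the coproduct.

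The main theorems are stated in \S\ref{subsec:main}. In \S\ref{sec:positive} we collect the classical material and state the result for the positive part, which is proved in \S\ref{sec:proof}. The whole Yangian is treated in \S\ref{sec:triang}.

\section{The Yangian and the shuffle algebra}

Throughout, $(c_{ij})_{i,j\in I}$ is a symmetric Cartan matrix of untwisted affine type other than $A_1^{(1)}$, so $c_{ij}\in\{0,-1\}$ for $i\ne j$. Let $\fg$ be the derived Kac--Moody algebra and $Q=\bigoplus_i\Z\alpha_i$ the root lattice. The form $(\alpha_i,\alpha_j)=c_{ij}$ is positive semidefinite, with radical $\Z\delta$. Put $R=\C[\hbar]$. Tensor products of $R$-modules are taken over $R$.

\subsection{The Yangian}

\begin{definition}
The Yangian $Y=Y_\hbar(\fg)$ is the $R$-algebra with generators $x^\pm_{i,r},\xi_{i,r}$ ($i\in I$, $r\in\N$) and relations
\begin{gather}
[\xi_{i,r},\xi_{j,s}]=0,\tag{Y1}\\
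[\xi_{i,0},x^\pm_{j,s}]=\pm c_{ij}x^\pm_{j,s},\tag{Y2}\\
[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]=\pm\tfrac{\hbar c_{ij}}2(\xi_{i,r}x^\pm_{j,s}+x^\pm_{j,s}\xi_{i,r}),\tag{Y3}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac{\hbar c_{ij}}2(x^\pm_{i,r}x^\pm_{j,s}+x^\pm_{j,s}x^\pm_{i,r}),\tag{Y4}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s},\tag{Y5}\\
\sum_{\sigma\in\fS_{1-c_{ij}}}\ad x^\pm_{i,r_{\sigma(1)}}\cdots\ad x^\pm_{i,r_{\sigma(1-c_{ij})}}(x^\pm_{j,s})=0\qquad(i\ne j).\tag{Y6}
\end{gather}
\end{definition}

Let $T^\pm$ be the free $R$-algebra on the $x^\pm_{i,r}$, let $Y^\pm$ be its quotient by (Y4) and (Y6), and let $Y^0$ be the polynomial algebra on the $\xi_{i,r}$. All these algebras are $\N$-graded by $\deg x^\pm_{i,r}=\deg\xi_{i,r}=r$ and $\deg\hbar=1$. They also carry a weight grading by $Q$.

\subsection{The shuffle algebra}
Orient the Dynkin diagram. Set $\epsilon_{ij}=-1$ if there is an arrow $i\to j$, and $\epsilon_{ij}=1$ otherwise. Define
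\[
\zeta_{ij}(z)=\begin{cases}(z+\hbar)/z&\text{if }i=j,\\ \epsilon_{ij}(z-\hbar/2)&\text{if }c_{ij}=-1,\\ 1&\text{if }c_{ij}=0.\end{cases}
\]
Then
\begin{equation}\label{eq:g}
\frac{\zeta_{ij}(z)}{\zeta_{ji}(-z)}=g_{ij}(z):=\frac{z+\hbar c_{ij}/2}{z-\hbar c_{ij}/2}.
\end{equation}
For $\beta=\alpha_{i_1}+\dots+\alpha_{i_n}$, take variables $z_1,\dots,z_n$ of colours $i_1,\dots,i_n$. Let $\SH_\beta$ be the space of polynomials in $R[z_1,\dots,z_n]$ that are symmetric in the variables of each colour. The shuffle algebra is $\SH=\bigoplus_\beta\SH_\beta$, with product
\[
f\star f'=\sum_{A\sqcup B}f(z_A)\,f'(z_B)\prod_{a\in A,\ b\in B}\zeta_{i_ai_b}(z_a-z_b).
\]
The sum runs over all ways to distribute the variables between $f$ and $f'$, respecting colours. These are the conventions of \cite[\S1.2]{YZ}. The spherical subalgebra $S=\SH^{\mathrm{sph}}$ is the image of the homomorphism
\[
\Phi:T^+\to\SH,\qquad x^+_{i,r}\mapsto z^r\in\SH_{\alpha_i}.
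\]

By \eqref{eq:g}, $\Phi$ kills (Y4). It clearly kills (Y6) when $c_{ij}=0$. When $c_{ij}=-1$, the image of (Y6) is a multiple of the symmetrization in $z_1,z_2$ of
\[
\frac{z_1-z_2+\hbar}{z_1-z_2}\cdot\hbar\,(z_2-z_1+\hbar),
\]
and this function is antisymmetric. So $\Phi$ descends to a surjection $Y^+\to S$.

The algebra $S$ can be extended by a polynomial algebra $\SH^0$, and the extension has a reduced Drinfeld double $\overline D=\overline D(\SH^{\mathrm{sph,ext}})$. We quote the following only because it defines the map in the main theorem.

\begin{theorem}[{\cite[\S\S3--4 and Theorem B]{YZ2}}]\label{thm:double}
Multiplication identifies $\overline D$ with $S\otimes\SH^0\otimes S^{\coop}$, where $S^{\coop}$ is a second copy of the algebra $S$. There is a bialgebra epimorphism $\Psi:Y\to\overline D$ with $\Psi(x^+_{i,r})=z^r\in S_{\alpha_i}$ and $\Psi(x^-_{i,r})=(-z)^r\in S^{\coop}_{\alpha_i}$, which induces an isomorphism $Y^0\to\SH^0$.
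\end{theorem}

\subsection{The main theorems}\label{subsec:main}
The two statements below are those of \cite{YZ}. The corollary is also the PBW theorem of \cite{GRW}.

\begin{thm}\label{thm:A}
The map $\Psi:Y\to\overline D$ is an isomorphism.
\end{thm}

Filter $Y$ by placing $x^\pm_{i,r}$ and $\xi_{i,r}$ in degree at most $r$, and $R$ in degree $0$. Let $\ft$ be the universal central extension of $\fg[u]$.

\begin{cor}\label{cor:PBW}
The $R$-module $Y$ is free, and the natural map $U(\ft)[\hbar]\to\gr Y$ is an isomorphism.
\end{cor}

\section{The positive part}\label{sec:positive}

\subsection{Preliminaries on the current algebra}
Let $\fg_\fin$ be the underlying simple Lie algebra, $\fh_\fin$ its Cartan subalgebra, and $\mathcal O=\C[\lambda^{\pm1},u]$. We use the standard description of $\ft$, which does not involve the deformation.

\begin{prop}[{\cite{Kas,MRY}; see \cite[\S4]{GRW} for this version}]\label{prop:t}
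We have $\ft=(\fg_\fin\otimes\mathcal O)\oplus\Omega^1_{\mathcal O}/d\mathcal O$, a central extension of $\fg_\fin\otimes\mathcal O$. It has a presentation with generators $x^\pm_{i,r},\xi_{i,r}$, which lift the Chevalley generators of $\fg$ multiplied by $u^r$, and relations {\rm(Y1)--(Y6)} at $\hbar=0$. Thus $Y/\hbar Y=U(\ft)$.
\end{prop}

Grade $\ft$ by $Q\times\N$, with $\lambda$ in degree $(\delta,0)$ and $u$ in degree $(0,1)$. The subalgebra $\ft^+$ generated by the $x^+_{i,r}$ is the sum of the spaces $\ft_{\beta,l}$ over the positive roots $\beta$ and $l\in\N$. For real $\beta$ these spaces are lines. For $k\ge1$,
\begin{equation}\label{eq:imag}
\ft_{k\delta,l}=(\fh_\fin\otimes\lambda^ku^l)\oplus Z_{k,l},\qquad \dim Z_{k,0}=0,\qquad\dim Z_{k,l}=1\quad(l\ge1).
\end{equation}
Here $Z_{k,l}$ is the span of $\lambda^{k-1}u^l\,d\lambda$ and $\lambda^k\,d(u^l)$, modulo $d(\lambda^ku^l)$.

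\begin{lemma}[cf.\ {\cite[Proposition 1.6]{E}}]\label{lem:half}
We have $Y^+/\hbar Y^+=U(\ft^+)$.
\end{lemma}

\begin{proof}
Omit (Y4) and (Y6) from the presentation of $\ft$. By the usual argument \cite[Theorem 1.2]{K}, the resulting Lie algebra is the direct sum of the span of the $\xi_{i,r}$ and two free Lie algebras $\mathfrak f^\pm$. It suffices to show that the ideal of $\mathfrak f^\pm$ generated by the omitted relations is an ideal of the whole Lie algebra. By symmetry we treat $\mathfrak f^+$.

The operator $\ad\xi_{k,t}$ preserves the span of the relations. The element
\[
[x^-_{k,t},[x^+_{i,r},x^+_{j,s}]]=c_{ij}(\delta_{kj}x^+_{i,r+s+t}-\delta_{ki}x^+_{j,r+s+t})
\]
depends on $r,s$ only through $r+s$. So $\ad x^-_{k,t}$ kills (Y4), and it kills (Y6) if $c_{ij}=0$. Let $c_{ij}=-1$. Modulo (Y4), the bracket $[x^+_{i,r},x^+_{j,s}]$ depends only on $r+s$, and $[x^+_{i,r},x^+_{i,s}]=0$. Hence
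\[
[x^-_{k,t},[x^+_{i,r},[x^+_{i,r'},x^+_{j,s}]]]\equiv\delta_{ki}(-2+1+1)[x^+_{i,0},x^+_{j,r+r'+s+t}]=0.\qedhere
\]
\end{proof}

\subsection{Vertex operators}
We recall the construction of \cite{FK}; see also \cite[Chapter 5]{K2}. Let $\Gamma=Q\oplus\Z\rho$, with $(\rho,\alpha_i)=1$ and $(\rho,\rho)=0$. Let $\epsilon:Q\times\Gamma\to\{\pm1\}$ be bimultiplicative, with $\epsilon(\alpha_i,\alpha_j)=\epsilon_{ij}$ and $\epsilon(\alpha_i,\rho)=1$. Then $\epsilon(\beta,\gamma)\epsilon(\gamma,\beta)=(-1)^{(\beta,\gamma)}$ on $Q$. The Fock space is
\[
V=\Sym\Big(\bigoplus_{m\ge1}\Gamma_\C(-m)\Big)\otimes\C[\Gamma],
\]
where $\Gamma_\C(-m)$ is a copy of $\C\otimes\Gamma$. For $m\geq1$, $\beta(-m)$ acts by multiplication, and $\beta(m)$ is the derivation $\gamma(-m')\mapsto m\delta_{mm'}(\beta,\gamma)$. For $\beta_1,\dots,\beta_n\in Q$, put
\begin{multline*}
E_{\beta_1,\dots,\beta_n}(z_1,\dots,z_n)(f\otimes e^\gamma)=
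\exp\Big(\sum_{a,\,m\ge1}\beta_a(-m)\frac{z_a^m}m\Big)\exp\Big(-\sum_{a,\,m\ge1}\beta_a(m)\frac{z_a^{-m}}m\Big)f\\
\otimes\Big(\prod_a\epsilon(\beta_a,\gamma)z_a^{(\beta_a,\gamma)}\Big)e^{\gamma+\sum_a\beta_a}.
\end{multline*}
This is symmetric in the pairs $(\beta_a,z_a)$, and its matrix entries in a monomial basis are Laurent polynomials. The vertex operators are $E_\beta(z)=\sum_{r\in\Z}E_\beta[r]z^{-r-1}$. They satisfy the product formula
\begin{equation}\label{eq:product}
E_{\beta_1}(z_1)\cdots E_{\beta_n}(z_n)=\prod_{a<b}\epsilon(\beta_a,\beta_b)(z_a-z_b)^{(\beta_a,\beta_b)}\cdot E_{\beta_1,\dots,\beta_n}(z_1,\dots,z_n),
\end{equation}
where each factor is expanded in the region $|z_a|>|z_b|$. The case $n=2$ gives
\begin{align}
[E_\beta[r],E_\gamma[s]]&=0&&\text{if }(\beta,\gamma)\ge0,\label{eq:c0}\\
[E_\beta[r],E_\gamma[s]]&=\pm E_{\beta+\gamma}[r+s]&&\text{if }(\beta,\gamma)=-1,\label{eq:c1}\\
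[E_\beta[r+1],E_\gamma[s]]-[E_\beta[r],E_\gamma[s+1]]&=\pm E_{\beta+\gamma}[r+s]&&\text{if }(\beta,\gamma)=-2.\label{eq:c2}
\end{align}
Finally, $E_\beta[r]\ne0$ for every positive root $\beta$ and every $r\ge0$. Indeed, its value on $e^{-(r+1)\rho}$ is, up to the factor $e^{\beta-(r+1)\rho}$, the coefficient of $z^{(r+1)(\hgt\beta-1)}$ in $\exp(\sum_m\beta(-m)z^m/m)$.

\subsection{The statement}

\begin{theorem}\label{thm:main}
The surjection $\Phi:Y^+\to S$ is an isomorphism. In particular, $Y^+$ is a torsion-free $R$-module and $S/\hbar S\cong U(\ft^+)$.
\end{theorem}

\begin{remark}
One cannot compute $S/\hbar S$ by setting $\hbar=0$ in the shuffle product, since $\SH/\hbar\SH$ is commutative. In the arXiv version of \cite{YZ}, the identification with $U(\ft^+)$ is drawn from a non-degenerate bialgebra pairing at $\hbar=0$. We could not follow that step, because a bialgebra pairing against a cocommutative bialgebra vanishes on commutators. No result proved in \cite{YZ} is used here.
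\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Step 1}
For $N\ge1$, let $T^+$ act on $V^{\otimes N}$ as follows: $\hbar$ acts by zero, and $x^+_{i,r}$ acts by $\sum_{c=1}^NE_{\alpha_i}[r]^{(c)}$, where the superscript indicates the tensor factor.

\begin{prop}\label{prop:key}
If $p\in T^+$ and $\Phi(p)=0$, then $p$ acts by zero on $V^{\otimes N}$. Hence the action factors through $S/\hbar S$.
\end{prop}

\begin{proof}
We may assume that $p$ has weight $\alpha_{i_1}+\dots+\alpha_{i_n}$ with $n\geq 1$. For $\sigma\in\fS_n$, write $a<_\sigma b$ if $\sigma^{-1}(a)<\sigma^{-1}(b)$. Let $p_\sigma\in R[z_1,\dots,z_n]$ be the image of $p$ under the $R$-linear map
\[
x^+_{i_{\sigma(1)},r_1}\cdots x^+_{i_{\sigma(n)},r_n}\mapsto z_{\sigma(1)}^{r_1}\cdots z_{\sigma(n)}^{r_n}
\]
that kills the words with any other sequence of colours. By the definition of the shuffle product,
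\begin{equation}\label{eq:Phi}
\Phi(p)=\sum_\sigma p_\sigma\prod_{a<_\sigma b}\zeta_{i_ai_b}(z_a-z_b).
\end{equation}
Let $p^0_\sigma=p_\sigma|_{\hbar=0}$, and let $\Res$ denote the coefficient of $(z_1\cdots z_n)^{-1}$. Up to a positive integer factor, $p$ acts by
\[
\Res\sum_{\nu}\sum_\sigma p^0_\sigma\;E_{\alpha_{i_{\sigma(1)}}}(z_{\sigma(1)})^{(\nu_{\sigma(1)})}\cdots E_{\alpha_{i_{\sigma(n)}}}(z_{\sigma(n)})^{(\nu_{\sigma(n)})},
\]
where $\nu$ runs over $\{1,\dots,N\}^n$. Fix $\nu$. By \eqref{eq:product}, the sum over $\sigma$ is an operator series with Laurent polynomial entries, multiplied by the scalar series
\[
F=\sum_\sigma p^0_\sigma K^0_\sigma,\qquad K^0_\sigma=\prod_{a<_\sigma b,\ \nu_a=\nu_b}\epsilon_{i_ai_b}(z_a-z_b)^{c_{i_ai_b}}.
\]
Each factor is again expanded in $|z_a|>|z_b|$. We show that $F=0$.

\smallskip
\emph{Changing the kernel.} For $a\ne b$, write $i=i_a$, $j=i_b$, $z=z_a-z_b$, and set
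\[
k_{ab}=\begin{cases}
z(z+\hbar)&\text{if }\nu_a=\nu_b,\ i=j,\\
\epsilon_{ij}(z+\hbar/2)^{c_{ij}}&\text{if }\nu_a=\nu_b,\ i\ne j,\\
1&\text{if }\nu_a<\nu_b,\\
g_{ij}(z)&\text{if }\nu_a>\nu_b.
\end{cases}
\]
In every case $k_{ab}/k_{ba}=g_{ij}(z)$. By \eqref{eq:g}, the ratio $k_{ab}/\zeta_{i_ai_b}(z_a-z_b)$ therefore depends only on the unordered pair $\{a,b\}$. Multiplying \eqref{eq:Phi} by the product of these ratios gives
\begin{equation}\label{eq:K}
\sum_\sigma p_\sigma K_\sigma=0,\qquad K_\sigma=\prod_{a<_\sigma b}k_{ab}.
\end{equation}
At $\hbar=0$, the rational function $K_\sigma$ becomes $K^0_\sigma$.

\smallskip
\emph{Shifting the contours.} Let $\hbar$ be a real number with $0<\hbar<1$. Put
\[
G=\prod_az_a^{-m}e^{t_az_a},\qquad t_a\ge0,\qquad m\ge2n+\max_\sigma\deg p_\sigma.
\]
For $\eta\in\mathbb R^n$, let $\int_\eta$ denote integration over the product of the lines $\re z_a=\eta_a$. We use the points
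\[
\eta_a=3\nu_a\qquad\text{and}\qquad\eta^\sigma_a=3\nu_a+\frac1{\sigma^{-1}(a)}.
\]
Suppose that $(\re z_a)_a$ lies on the segment from $\eta$ to $\eta^\sigma$. Then $\re(z_a-z_b)\ge0$ if $\nu_a=\nu_b$ and $a<_\sigma b$, and $\re(z_a-z_b)\ge2$ if $\nu_a>\nu_b$. So every denominator in $K_\sigma$ has real part at least $\hbar/2$. It follows that $p_\sigma K_\sigma G$ is holomorphic there and is $O(\prod_a|z_a|^{-2})$. By \eqref{eq:K} and Cauchy's theorem,
\[
0=\sum_\sigma\int_\eta p_\sigma K_\sigma G=\sum_\sigma\int_{\eta^\sigma}p_\sigma K_\sigma G.
\]
On the contour $\eta^\sigma$, the denominators in $K_\sigma$ have real part at least $1/n^2$, uniformly in $\hbar$. Letting $\hbar\to0$, dominated convergence gives
\begin{equation}\label{eq:limit}
\sum_\sigma\int_{\eta^\sigma}p^0_\sigma K^0_\sigma G=0.
\end{equation}

\emph{Closing the contours.} The integrands in \eqref{eq:limit} have poles only on $z_a=0$ and $z_a=z_b$. Replace the line $\re z_a=\eta_a^\sigma$ by the boundary of the rectangle
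\[
-L-\eta^\sigma_a\le\re z_a\le\eta^\sigma_a,\qquad|\operatorname{Im}z_a|\le L+\eta^\sigma_a.
\]
These rectangles are nested, with boundaries at distance at least $1/n^2$ from one another, so the bound $O(\prod_a|z_a|^{-2})$ holds on them uniformly in $L$. The integral over the rectangles thus tends to $\int_{\eta^\sigma}$ as $L\to\infty$. For every $L$ it also equals the integral over the circles $|z_a|=\eta^\sigma_a$. On these circles the expansion of $K^0_\sigma$ used in $F$ converges uniformly. Writing $F=\sum_eF_ez^e$, we obtain from \eqref{eq:limit} that
\[
0=\Res(FG)=\sum_{k\in\N^n}F_{m-1-k_1,\dots,m-1-k_n}\prod_a\frac{t_a^{k_a}}{k_a!}.
\]
The right side is a polynomial in $t$, because $F$ has finitely many homogeneous components. It vanishes for all $t_a\ge0$, so $F_e=0$ whenever all $e_a<m$. Since $m$ can be arbitrarily large, $F=0$.
\end{proof}

\subsection{Step 2}
Lemma~\ref{lem:half} and the case $N=1$ of Proposition~\ref{prop:key} give a representation $\pi:\ft^+\to\End V$ with $\pi(x^+_{i,r})=E_{\alpha_i}[r]$.

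\begin{prop}[cf.\ \cite{MRY}]\label{prop:faithful}
The representation $\pi$ is faithful.
\end{prop}

\begin{proof}
Give $\gamma_1(-m_1)\cdots\gamma_k(-m_k)\otimes e^\gamma$ the degree $(\gamma,\sum_am_a+(\gamma,\gamma)/2)$. Then $E_{\alpha_i}[r]$ has degree $(\alpha_i,-r)$, so $\ker\pi$ is graded.

Every non-simple positive real root $\beta$ is a sum of two positive real roots, whose inner product is then $-1$. To see this, choose $i$ with $(\beta,\alpha_i)>0$. If $(\beta,\alpha_i)=1$, take $\alpha_i$ and $\beta-\alpha_i$. Otherwise semidefiniteness forces $\beta=\alpha_i+k\delta$ with $k\geq1$, and we take $\alpha_i+\alpha_j$ and $k\delta-\alpha_j$ for some $j$ with $c_{ij}=-1$. By \eqref{eq:c1} and induction on the height, $\pi(\ft_{\beta,l})$ contains $E_\beta[l]\neq0$ for every positive real root $\beta$. So $\pi$ is injective on the line $\ft_{\beta,l}$.

Now suppose that $y\in\ft_{k\delta,l}$ and that $\pi(y)$ commutes with all $E_{\alpha_j}[0]$. The bracket $[y,x^+_{j,0}]$ has real weight and lies in $\ker\pi$, so it vanishes for every $j$. By \eqref{eq:imag}, this forces $y\in Z_{k,l}$. In particular, $\ker\pi\cap\ft_{k\delta,l}\subset Z_{k,l}$.

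It remains to show that $\pi$ does not kill the line $Z_{k,l}$ for $l\ge1$. Apply \eqref{eq:c2} to the real roots $k\delta-\alpha_i$ and $\alpha_i$. This gives $y\in\ft_{k\delta,l}$ with $\pi(y)=E_{k\delta}[l-1]\ne0$. This operator commutes with all $E_{\alpha_j}[0]$ by \eqref{eq:c0}, so $y\in Z_{k,l}$.
\end{proof}

\subsection{Step 3}

\begin{prop}[cf.\ {\cite[Appendix A]{GRW}}]\label{prop:tensor}
A nonzero element $y\in U(\ft^+)$ acts nontrivially on some $V^{\otimes N}$.
\end{prop}

\begin{proof}
We may assume that $y$ has degree exactly $N\ge1$ in the PBW filtration. It acts on $V^{\otimes N}$ by an element of $(\End V)^{\otimes N}$, which we project to $W^{\otimes N}$, where $W=\End V/\C\,\mathrm{id}$. Products of fewer than $N$ elements of $\ft^+$ go to zero, so $y$ goes to the symmetrization of its symbol in $\Sym^N\ft^+$. This is nonzero because $\ft^+$ embeds in $W$: the map $\pi$ is faithful, and its image consists of sums of operators of nonzero weight.
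\end{proof}

\subsection{Conclusion}
By Step 1 we have maps
\[
U(\ft^+)=Y^+/\hbar Y^+\longrightarrow S/\hbar S\longrightarrow\prod_N\End(V^{\otimes N}).
\]
The composite is the usual action on tensor powers, as one sees on generators. It is injective by Step 3. Hence the kernel $\mathcal K$ of $Y^+\to S$ lies in $\hbar Y^+$. Since $S$ is torsion-free, $\mathcal K=\hbar\mathcal K$. Therefore $\mathcal K\subset\bigcap_m\hbar^mY^+$, which is zero because $Y^+$ is $\N$-graded with $\deg\hbar=1$. This proves Theorem~\ref{thm:main}.\qed

\section{Triangular decomposition}\label{sec:triang}

\subsection{Proof of the main theorems}

\begin{theorem}\label{thm:triang}
Multiplication $Y^+\otimes Y^0\otimes Y^-\to Y$ is bijective.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:triang} and \ref{thm:A}]
Relations (Y1), (Y2), (Y3) and (Y5) reorder any word, so multiplication is surjective. Consider the composite
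\[
Y^+\otimes Y^0\otimes Y^-\twoheadrightarrow Y\xrightarrow{\ \Psi\ }\overline D\cong S\otimes\SH^0\otimes S^{\coop}.
\]
It is a tensor product of three maps. The first is $\Phi$. The second is the isomorphism $Y^0\to\SH^0$. The third is $\Phi$ preceded by the isomorphism $Y^-\to Y^+$, $x^-_{i,r}\mapsto(-1)^rx^+_{i,r}$. By Theorem~\ref{thm:main} the composite is bijective, and so are both arrows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PBW}]
By Theorems \ref{thm:main} and \ref{thm:triang}, $Y$ is torsion-free. Choose a homogeneous basis of $U(\ft)=Y/\hbar Y$. Write its elements as homogeneous polynomials in the generators with complex coefficients, and evaluate these polynomials in $Y$. The resulting lifts span $Y$ over $R$, by induction on the degree. They are independent, since a relation could be divided by a maximal power of $\hbar$ and then reduced modulo $\hbar$.

The $m$-th step of the filtration is the $R$-span of the homogeneous elements of degree at most $m$. So the lifts of degree at most $m$ form a basis of it. The natural map $U(\ft)[\hbar]\to\gr Y$ therefore takes an $R$-basis to an $R$-basis.
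\end{proof}

The same argument gives $U(\ft^+)[\hbar]\cong\gr Y^+\cong\gr S$.

\subsection{A complement}
The proofs are now complete. We add a direct derivation of Theorem~\ref{thm:triang} from Theorem~\ref{thm:main}. It shows that Corollary~\ref{cor:PBW} does not depend on the construction of $\overline D$.

Let $\widetilde Y$ be the algebra defined by (Y1), (Y2), (Y3) and (Y5). Put $\xi_j(w)=1+\hbar\sum_r\xi_{j,r}w^{-r-1}$, and define $x_i^\pm(f)$ linearly in $f\in R[z]$ by $x^\pm_i(z^r)=x^\pm_{i,r}$. Relations (Y2) and (Y3) are equivalent to
\[
\xi_j(w)\,x^+_i(f)=x^+_i\big(g_{ji}(w-z)f\big)\,\xi_j(w),\qquad
x^-_i(f)\,\xi_j(w)=\xi_j(w)\,x^-_i\big(g_{ji}(w-z)f\big),
\]
where we expand at $w=\infty$ and divide the coefficient of each $w^{-r-1}$ by $\hbar$. Together with (Y1) and (Y5), these are rules for rewriting words in the order $x^+,\xi,x^-$. The overlaps with at least two letters $\xi$ resolve because multiplications by the $g_{ji}$ commute. The overlap $x^-\xi x^+$ resolves because $[x_i^+(f),x_i^-(f')]$ depends only on $ff'$. By the diamond lemma \cite{B}, $\widetilde Y=T^+\otimes Y^0\otimes T^-$.

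Let $p\in T^+$ have weight $\alpha_{i_1}+\dots+\alpha_{i_n}$. If $j$ is not among the colours $i_a$, then $[p,x^-_{j,s}]=0$. Otherwise, number the colours so that $i_n=j$. Then
\begin{align*}
(\Phi\otimes1)\big(\xi_j(w)p\big)&=\Phi(p)\prod_ag_{ji_a}(w-z_a)\otimes\xi_j(w),\\
\hbar\,(\Phi\otimes1)[p,x^-_{j,s}]&=\Res_w\Big(\frac{w^s\,\Phi(p)|_{z_n=w}}{\prod_{a<n}\zeta_{i_aj}(z_a-w)}\otimes\xi_j(w)\Big).
\end{align*}
The first formula, valid for all $j$, is immediate. For the second, the commutator replaces one letter of colour $j$ by a coefficient of $\xi_j(w)$. Moving $\xi_j(w)$ to the right produces a factor $g_{ji_b}(w-z_b)$ for each later letter. By \eqref{eq:g}, these are exactly the factors that appear when \eqref{eq:Phi} is divided by $\prod_{a<n}\zeta_{i_aj}(z_a-z_n)$.

Let $J=\ker(\Phi:T^+\to S)$. Since $S$ is torsion-free and $Y^0$ is free, the two formulas show that $\xi_{j,r}J$ and $[J,x^-_{j,s}]$ lie in $J\otimes Y^0$. Thus $J\otimes Y^0\otimes T^-$ is a two-sided ideal of $\widetilde Y$. By Theorem~\ref{thm:main}, it is the ideal generated by the positive relations (Y4) and (Y6). The anti-involution that exchanges $x^+_{i,r}$ with $x^-_{i,r}$ and fixes $\xi_{i,r}$ gives the same statement for the negative relations. Dividing by both ideals, we get $Y=Y^+\otimes Y^0\otimes Y^-$.

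\end{document}
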